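\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\ta}{\tilde a}
\newcommand{\ov}{\overline}
\newcommand{\fp}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\diag}{diag}

\title{Dilute Bose gas among static impurities:\\
the complete first correction to the Huang--Meng formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The superfluid and condensate fractions of a three-dimensional dilute Bose gas with randomly placed static impurities are calculated at zero temperature through next-to-leading order. Four effects enter at this order: third-order scattering by one impurity, the finite size of the impurity, scattering by pairs of impurities, and quantum fluctuations of the gas. All four are obtained in closed form, and the published coefficient of the first one in the superfluid fraction is corrected. For white-noise disorder the normal fraction is $\frac43R\,[1-0.589R-1.463\sqrt{na^3}+\ldots]$, where $R$ is the Huang--Meng parameter. The quantum correction is also given for a weak potential with arbitrary spatial correlations.
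\end{abstract}

\section{Introduction}
Quenched disorder gives a Bose gas a normal component even in its ground state. Consider bosons with density $n$ and scattering length $a$ among static impurities with density $\rho$ and boson--impurity scattering length $\ta$. Huang and Meng \cite{Huang} showed that the impurities remove the fraction
\begin{equation}\label{R}
R=\frac{\sqrt\pi}{2}\frac{\rho\ta^2}{\sqrt{na}}
\end{equation}
of particles from the zero-momentum state, and the fraction $4R/3$ from the superfluid. This result was rederived from the density response \cite{GPS}, tested by diffusion Monte Carlo simulations \cite{DMC}, and related to the induced mass of a heavy impurity \cite{AP}. Later work covers finite temperatures \cite{Lopatin,Muller26,Berger}, self-consistent approximations for strong disorder \cite{Navez,Yukalov}, mean-field superfluidity in optical potentials \cite{Geier,Perez}, and the leading induced mass at unitarity \cite{YG}.

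The next order of the zero-temperature expansion is known only in part. Pastukhov \cite{Pastukhov} calculated the terms $\rho\ta^3$ for point impurities, obtaining $6\pi\rho\ta^3$ for the condensate depletion and $4\pi(3-\frac23\ln\frac{16}3)\rho\ta^3$ for the normal fraction. The same order in $\ta$ was studied for a mobile impurity in Ref.~\cite{Christensen}. M\"uller and Gaul \cite{MG,GM} found the density of quantum fluctuations around the deformed condensate, which is one of two quantum corrections to the zero-momentum occupation. For the normal density, quantum effects have been modelled by adding a local Lee--Huang--Yang term to the Gross--Pitaevskii equation \cite{Boudjemaa}. The recent calculation of M\"uller \cite{Muller26} contains a zero-temperature term from the two-quasiparticle current, but keeps the condensate at the mean-field level.

When $a$, $\ta$ and the size of an impurity are comparable and $\rho\sim n$, the terms $\rho\ta^2a$ and $R^2$ and the finite-size terms are all of the same order as $\rho\ta^3$. A consistent improvement of the Huang--Meng formulas therefore needs all of them, and the purpose of this paper is to calculate them. The outcome is Eqs.~(\ref{main_s}) and (\ref{main_0}), which to our knowledge are the first complete next-to-leading-order expressions for either fraction.

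\section{Formulation of problem}
We set $\hbar=2m=1$ and write $\int_k=\int d^3k/(2\pi)^3$. The bosons have the weight $e^{-S}$ with
\begin{equation}\label{S}
S=\int d\tau\,d^3r\left\{\psi^*(\partial_\tau-\nabla^2-\mu+U)\psi+\frac g2|\psi|^4\right\},
\qquad U({\bf r})=\sum_j\Phi(|{\bf r}-{\bf r}_j|).
\end{equation}
The positions ${\bf r}_j$ are independent and uniformly distributed. A bar denotes the average over them, and the constant part of $U$ is absorbed in $\mu$. The potential $\Phi$ has range $r_0$ and no bound states. The ratios of all microscopic lengths to $r_0$ are held fixed in the dilute limit.

At distances much larger than $r_0$ both interactions act as contact ones. We use dimensional regularization, in which power divergences are dropped and the couplings are $g=8\pi a$ and $\tilde g=4\pi\ta$ \cite{Andersen}. The $j$th cumulant of $U$ is then local and has strength $\rho\tilde g^j$. We put $\Delta=\rho\tilde g^2$.

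As in Refs.~\cite{Huang,DMC,Pastukhov}, the condensate density $n_0=|\ov{\langle\psi\rangle}|^2$ counts particles of zero momentum. The superfluid density $n_s=n-n_n$ is defined by the energy density $n_sv^2/4$ of a slow flow with velocity $v$.

To see which terms are needed, choose the unit of length so that $2\mu=1$ and substitute $\psi=(1+f+i\eta)/\sqrt{2g}$. Up to a constant,
\begin{equation}\label{S2}
S=\frac1{2g}\int d\tau\,d^3r\left\{2if\partial_\tau\eta+(\nabla f)^2+(\nabla\eta)^2+2U\sigma+\sigma^2\right\},
\qquad \sigma=f+\frac{f^2+\eta^2}2 .
\end{equation}
To leading order this unit of length is $1/\kappa$, where $\kappa=\sqrt{16\pi na}$. Each quantum loop brings a factor $g$, that is, one power of
\begin{equation}
\epsilon=\frac{\kappa^3}{4\pi^2n}=\frac{16}{\sqrt\pi}\sqrt{na^3}.
\end{equation}
The $j$th cumulant brings a factor $R(\kappa\ta)^{j-2}$, where $R=\Delta/8\pi\kappa$ is the parameter (\ref{R}). The two-derivative couplings of a finite impurity have coefficients of order $r_0^3$ and contribute $\rho r_0^3\sim R\kappa r_0$. Three-body couplings and the boson--boson effective range change the disorder-induced terms only at order $R(\kappa r_0)^2$. The corrections that follow the Huang--Meng term are therefore
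\begin{equation}\label{list}
R\kappa\ta=2\pi\rho\ta^3,\qquad \rho r_0^3,\qquad R^2,\qquad R\epsilon=8\rho\ta^2a .
\end{equation}
They are additive at this order. The first three contain no quantum loop and follow from the Gross--Pitaevskii equation.

\section{Perturbation theory}
\subsection{Mean-field expressions}
In the first three subsections we write $\psi=\sqrt{n_0}\,\phi$ with $\phi=1+f$ and $\bar f=0$, and use units with $2gn_0=1$. The Gross--Pitaevskii equation is
\begin{equation}\label{GP}
L\phi=0,\qquad L=-\nabla^2+W,\qquad W=U+\tfrac12\phi^2-\mu .
\end{equation}
A flow along $x$ is described by $\psi=\sqrt{n_0}\,e^{ivx/2}(\phi+iv\zeta/2)$. It costs the energy density
$\frac14n_0v^2\,\ov{(\phi^2-4\zeta\partial_x\phi+\zeta L\zeta)}$. Minimization over $\zeta$ gives (compare Ref.~\cite{YG})
\begin{equation}\label{nn}
L\zeta=2\partial_x\phi,\qquad n_n=2n_0\,\ov{\zeta\partial_x\phi},\qquad n=n_0(1+\ov{f^2}).
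\end{equation}
Adding a multiple of $\phi$ to $\zeta$ changes nothing, so we take $\bar\zeta=0$. We expand $L^{-1}$ around $G_0=(-\nabla^2)^{-1}$ and use isotropy:
\begin{equation}\label{Born}
n_n=\frac43n_0\left[\ov{f^2}-\ov{W{\bf h}^2}+\ov{W{\bf h}\cdot G_0*(W{\bf h})}-\ldots\right],
\qquad {\bf h}=\nabla G_0*f .
\end{equation}
The kernels needed below are
\begin{equation}
G_0=\frac1{4\pi r},\quad G=\frac{e^{-r}}{4\pi r},\quad H=G*G=\frac{e^{-r}}{8\pi},\quad
P=G_0*G=G_0-G,\quad Q=G_0*H=P-H .
\end{equation}
Their radial derivatives are $P'=-j/4\pi r^2$ and $Q'=P'+H$, with $j(r)=1-(1+r)e^{-r}$. Integration by parts and Frullani's formula give
\begin{equation}\label{Frullani}
\int_0^\infty\frac{e^{-r}j^2}{r^3}\,dr=\frac{\ln3-1}2,\qquad
\int_0^\infty\frac{e^{-r}j^2}{r^2}\,dr=\frac13-\ln\frac43 .
\end{equation}

\subsection{One impurity}
In the terms linear in $\rho$, each average equals $\rho$ times the space integral for a single impurity. We keep the actual potential $\Phi$ and match two regions.

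For $r\gg r_0$ the solution of Eq.~(\ref{GP}) is $f=f_1+f_2+\ldots$, where
\begin{equation}
f_1=-\ta\,\frac{e^{-r}}r,\qquad f_2=\ta f_1-\tfrac32\,G*f_1^2 .
\end{equation}
The term $\ta f_1$ enforces $\phi\propto1-\ta/r$ at short distances. In this region $W=f_1$ and ${\bf h}=\ta j\,\hat{\bf r}/r^2$ to leading order. Continuing these functions to the origin, we find through third order
\begin{equation}\label{outer}
\begin{aligned}
\int f^2d^3r&=2\pi\ta^2(1+2\ta)+3\tilde g\int Hf_1^2\,d^3r=2\pi\ta^2+6\pi\ta^3,\\
-\int W{\bf h}^2d^3r&=2\pi(\ln3-1)\ta^3 .
\end{aligned}
\end{equation}

For $r\ll1$ we have $L=-\nabla^2+\Phi$. Let $\phi_s$ and $\phi_p$ be its regular zero-energy $s$- and $p$-wave solutions. Outside the potential they are $\phi_s=1-\ta/r$ and $\phi_p=r-\mathcal V_p/r^2$, which defines the $p$-wave volume $\mathcal V_p$. Since $L(x\phi)=-2\partial_x\phi$, the inner solution is
\begin{equation}
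\phi=\phi_s,\qquad \zeta=(\phi_p-r\phi_s)\,x/r .
\end{equation}
At large $r$ this $\zeta$ tends to $\ta x/r$ and matches the outer solution $2h_x$. For $r>r_0$, Green's identity and an integration by parts give, respectively,
\begin{align*}
2\int_0^r r^2\phi_s'\phi_p\,dr&=r^2\left[\phi_p(r\phi_s)'-r\phi_s\phi_p'\right]=\ta r^2-3\mathcal V_p+2\ta\mathcal V_p/r,\\
2\int_0^r r^3\phi_s'\phi_s\,dr&=\ta r^2-2\ta^2r+\tfrac32\ta^2r_e .
\end{align*}
Here $r_e$ is the effective range, given by Bethe's formula $\frac12\ta^2r_e=\int_0^\infty[(r-\ta)^2-r^2\phi_s^2]\,dr$ \cite{Bethe}. Hence, for a ball of radius $r_0\ll r\ll1$,
\begin{equation}
2\int\zeta\partial_x\phi\,d^3r=\frac{8\pi}3\ta^2r-4\pi\mathcal V_s+O(r_0^4/r),\qquad
\int f^2d^3r=4\pi\ta^2r-4\pi\mathcal V_0,
\end{equation}
with the two volumes
\begin{equation}\label{volumes}
\mathcal V_s=\mathcal V_p+\tfrac12\ta^2r_e,\qquad
\mathcal V_0=\int_0^\infty\left[\ta^2-r^2(1-\phi_s)^2\right]dr .
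\end{equation}
The terms linear in $r$ are already counted by the continued outer solution, so only the constants must be added. Beyond the Huang--Meng order, single impurities thus contribute
\begin{equation}\label{one}
\delta\frac{n_n}n=\frac{8\pi}3(2+\ln3)\rho\ta^3-4\pi\rho\mathcal V_s,\qquad
\delta\frac{n_0}n=-6\pi\rho\ta^3+4\pi\rho\mathcal V_0 .
\end{equation}

\subsection{Pairs of impurities}
The terms $R^2$ involve only the second cumulant, so here $U$ can be treated as Gaussian white noise. Let $R_0=\Delta/8\pi=R\sqrt{n/n_0}$. The function $f$ minimizes
\[
\mathcal E=\ov{(\nabla f)^2+sf^2+2Uf+Uf^2+f^3+f^4/4},\qquad s=\tfrac32-\mu,
\]
under the constraint $\bar f=0$. Therefore $\ov{f^2}=\partial_s\min\mathcal E$. For this step we use $G=(s-\nabla^2)^{-1}$ and $H=G*G$ at general $s$. The first two orders in $U$ are
\[
f_1=-G*U,\qquad f_2=-G*Y,\qquad Y=Uf_1+\tfrac32f_1^2-\ov{(Uf_1+\tfrac32f_1^2)} .
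\]
Wick's theorem gives $\ov{Y({\bf r})Y(0)}=\Delta^2[H(0)\delta({\bf r})+G^2-6GH+\frac92H^2]$. Up to terms independent of $s$,
\[
\min\mathcal E=-\Delta G(0)-\ov{Y\,G*Y}+\tfrac14\ov{f_1^4}
=2R_0\sqrt s+R_0^2\left(2\ln s+\frac4s-\frac1{2s^2}+\frac3{4s}\right).
\]
The average of Eq.~(\ref{GP}) gives $\mu=\frac12+\ov{Uf_1}+\frac32\ov{f_1^2}=\frac12+\frac72R_0$, so that $s=1-\frac72R_0$. The two second-order terms in $\partial_s\min\mathcal E$ are $\pm\frac74R_0^2$ and cancel. Consequently
\begin{equation}\label{f2}
\ov{f^2}=R_0+O(R_0^3),\qquad \frac{n_0}n=1-R+\frac12R^2,\qquad \mu=gn(1+6R).
\end{equation}

In the remaining terms of Eq.~(\ref{Born}) we can set $s=1$. We need
\[
W_1=U+f_1,\qquad W_2=f_2+\tfrac12f_1^2-(\mu-\tfrac12),\qquad {\bf h}_1=-\nabla P*U,\qquad {\bf h}_2=-\nabla P*Y .
\]
The contractions of ${\bf h}_1({\bf r})$ with $U(0)$, $f_1(0)$ and $W_1(0)$ are $-\Delta\nabla P$, $\Delta\nabla Q$ and $-\Delta\nabla H$, and $\ov{{\bf h}_1({\bf r})\cdot{\bf h}_1(0)}=\Delta Q$. Since $\nabla Q(0)=0$,
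\begin{equation}\label{three}
\begin{aligned}
-\ov{W_2{\bf h}_1^2}&=\Delta^2[H(0)-G(0)]Q(0)+\Delta^2\!\int G\,(3Q'^2-2P'Q')\,d^3r,\\
-2\ov{W_1{\bf h}_1\cdot{\bf h}_2}&=2\Delta^2\!\int P'\left[(3H-4G)Q'+(G-H)P'\right]d^3r,\\
\ov{W_1{\bf h}_1\cdot G_0*(W_1{\bf h}_1)}&=\Delta^2G_0(0)Q(0)+\Delta^2\!\int G_0\left[Q(H-2G)-H'^2\right]d^3r .
\end{aligned}
\end{equation}
The local terms add up to $\Delta^2[P(0)+H(0)]Q(0)=3R_0^2$. The integrands add up to
\[
(4H-5G)P'^2+(6H^2-4GH)P'+3GH^2+G_0(QH-2QG-H^2).
\]
All of these integrals converge. Multiplied by $(8\pi)^2$, and with Eq.~(\ref{Frullani}) used for the first two, they are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c|c}
HP'^2&GP'^2&H^2P'&GHP'&GH^2&G_0QH&G_0QG&G_0H^2\\\hline
\frac23-2\ln\frac43&2\ln3-2&-\frac1{18}&\frac23-2\ln\frac32&\frac19&\frac34&4\ln2-1&\frac14
\end{array}
\]
The sum of Eqs.~(\ref{three}) is therefore $(\frac{31}2-32\ln2+6\ln3)R_0^2$. Together with Eq.~(\ref{f2}) this yields
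\begin{equation}\label{two}
\frac{n_n}n=\frac43R+\frac43\left(15-32\ln2+6\ln3\right)R^2 .
\end{equation}

The contractions (\ref{three}) can be tested in one dimension, where the mean-field superfluid density is exactly $n_0/\ov{\phi^{-2}}$ \cite{Leggett}. With $G=e^{-|x|}/2$ and $G_0=-|x|/2$ they sum to $\frac{11}{96}\Delta^2$. The exact formula requires $-\ov{f^3}+\frac32(\ov{f^2})^2=(\frac1{48}+\frac3{32})\Delta^2$, which agrees.

\subsection{Quantum correction to the normal density}
We return to the action (\ref{S2}) and to the units $2\mu=1$. A weak potential with wave number $k$ and frequency $\omega$ shifts the grand potential per unit volume by $\Gamma(k,\omega)\ov{U^2}$. In the frame of the superfluid a static potential has $\omega={\bf k}\cdot{\bf v}$. At first order in $\Delta$, and for any $\epsilon$, this gives the relation of Ref.~\cite{GPS}:
\begin{equation}\label{gamma}
n_n=\frac43\Delta\int_k\gamma(k),\qquad \gamma=-k^2\left.\frac{\partial\Gamma}{\partial\omega^2}\right|_{\omega=0}.
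\end{equation}
From now on we use the abbreviations
\[
K=k^2,\qquad G=\frac1{K+1},\qquad N=K+2,\qquad \beta=1-2G,\qquad E_k=k\sqrt{K+1}.
\]

The saddle point responds to $U\propto e^{i{\bf kr}+\omega\tau}$, with imaginary $\omega$, as $f_1=-AU$ and $\eta_1=-iBU$, where
\[
A=\frac K{E_k^2-\omega^2},\qquad B=\frac\omega{E_k^2-\omega^2}.
\]
Thus $\Gamma_0=-A/2g$ and $\gamma_0=G^2/2g$. The one-loop term is $\frac12{\rm Tr}\ln(\mathcal M_0+\delta\mathcal M)$, where $W=U+\sigma$ and
\begin{equation}
\mathcal M_0=\begin{pmatrix}1-\nabla^2&i\partial_\tau\\-i\partial_\tau&-\nabla^2\end{pmatrix},\qquad
\delta\mathcal M=\begin{pmatrix}W+2f+f^2&\eta(1+f)\\\eta(1+f)&W+\eta^2\end{pmatrix}.
\end{equation}
With $p=\sinh\chi_p$ and $e_p=(\sinh\chi_p,\,i\cosh\chi_p)^T$, the propagator $D=\mathcal M_0^{-1}$ is
\begin{equation}\label{D}
D(\nu,p)=\frac1{2E_p}\left[\frac{e_pe_p^\dagger}{E_p-i\nu}+\frac{e_p^*e_p^T}{E_p+i\nu}\right],\qquad
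\int\frac{d\nu}{2\pi}\int_pD=\frac1{4\pi^2}\diag\left(\frac23,-\frac13\right).
\end{equation}

Two terms are quadratic in $U$. The first is $\frac12{\rm Tr}\,D\,\delta\mathcal M_2$. The averaged saddle-point equation $\ov{W(1+f)}=0$ gives $\ov{W_2}=A(1-A)\ov{U^2}$. The diagonal elements of $\ov{\delta\mathcal M_2}$ are $3\ov{W_2}-\ov{\eta_1^2}$ and $\ov{W_2}+\ov{\eta_1^2}$, with $\ov{\eta_1^2}=B^2\ov{U^2}$.

The second term is $-\frac14{\rm Tr}(D\,\delta\mathcal M_1)^2$, with loop momenta $p$ and $q=|{\bf p}+{\bf k}|$. It becomes elementary in the variables
\[
u=\cosh(\chi_p+\chi_q),\qquad w=\cosh(\chi_p-\chi_q),\qquad t=\sqrt{u^2-1},\qquad z=\sqrt{w^2-1}.
\]
Indeed, $E_p+E_q=wt$ and $(p\pm q)^2=(u\mp1)(w\pm1)$. The condition $|p-q|\le k\le p+q$ then gives
\begin{equation}\label{measure}
\int_p\frac{(\ldots)}{E_pE_q}=\frac1{4\pi^2k}\int_0^k\frac{dz}w\int_{u_-}^{u_+}\frac{du}t(\ldots),\qquad
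u_\pm=\frac K{w\mp1}\mp1 .
\end{equation}
Only products of opposite poles of Eq.~(\ref{D}) survive the frequency integration. Their vertices are $-[w+A(u-2w)\pm Bt]\,U$. The two terms together are
\begin{equation}\label{Gamma1}
4\pi^2\Gamma_1=\frac56A(1-A)-\frac{B^2}2-\frac1{16k}\int_0^k\frac{dz}w\int_{u_-}^{u_+}\frac{du}t
\sum_\pm\frac{[w+A(u-2w)\pm Bt]^2}{wt\mp\omega}.
\end{equation}
Large loop momenta correspond to $z\to0$, where the integral diverges as $\int dz/z^2$. A momentum cutoff adds to its Hadamard finite part only a term linear in the cutoff. Dropping power divergences therefore means taking this finite part.

Expansion in $\omega$ gives, with $V=Gu+\beta w$,
\begin{gather}
4\pi^2\gamma_1=\frac56(2G-1)G^2+\frac{G^2}{2K}+\frac{F(k)}{8k},\label{gamma1}\\
F=\int_0^k\frac{dz}{w^2}\int_{u_-}^{u_+}\frac{du}{t^2}
\left[\frac{KV^2}{w^2t^2}+\frac{2GV}w+\frac{G^2t^2}K+2G^2V(u-2w)\right].\label{Fdef}
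\end{gather}
The Appendix gives $F$ explicitly in Eq.~(\ref{F}) and shows that
\begin{equation}\label{J}
J\equiv\frac1\pi\int_0^\infty F\,dK=\frac{23}4-2\pi-\frac{7\pi^2}{32}-\frac{\sqrt3}2\varphi+\frac78\varphi^2,
\qquad \varphi=\ln(2+\sqrt3).
\end{equation}
Hence $8\pi\int_k4\pi^2\gamma_1=\frac1{12}+\frac14J$.

It remains to pass from fixed $\mu$ to fixed $n$. The Lee--Huang--Yang equation of state \cite{LHY} and Eq.~(\ref{f2}) give
\begin{equation}\label{mu}
\mu=gn\left(1+\tfrac23\epsilon+6R\right).
\end{equation}
The leading normal density is proportional to $\sqrt\mu$, so it acquires the factor $1+\epsilon/3$. The term of order $R\epsilon$ is thus
\begin{equation}\label{quant_s}
\delta\frac{n_n}n=\frac43R\epsilon\left(\frac5{12}+\frac J4\right).
\end{equation}

\subsection{Quantum correction to the condensate}
The density $n-n_0$ is the sum of a deformation part $n_d=\ov{\langle\psi\rangle^2}-n_0$ and a fluctuation part $n_f=\ov{\langle|\psi-\langle\psi\rangle|^2\rangle}$. Both contain a term $R\epsilon$.

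At one loop, the equation for $\phi=\sqrt{2g}\langle\psi\rangle$ contains the additional potential $\frac g2(3\mathcal M^{-1}_{11}+\mathcal M^{-1}_{22})$, where $\mathcal M=\mathcal M_0+\delta\mathcal M$ and the inverse is taken at coinciding points. To first order in a static $U$, Eqs.~(\ref{D}) and (\ref{measure}) turn this potential into $\frac\epsilon4(\frac53+\Pi U)$, with
\begin{equation}\label{Pi}
\Pi(k)=\frac1{2k}\int_0^k\frac{dz}{w^2}\int_{u_-}^{u_+}\frac{du}{t^2}\,V(u-2w).
\end{equation}
The uniform solution has $\phi_0^2=1-\frac56\epsilon$, and its response obeys $(K+\phi_0^2)\delta\phi=-\phi_0(1+\frac\epsilon4\Pi)U$. Therefore
\[
n_d=\frac\Delta{2g}\int_kG^2\left[1+\epsilon\left(-\frac56+\frac53G+\frac\Pi2\right)\right].
\]
The Appendix gives $8\pi\int_kG^2\Pi=(1-\pi)/2$. After including the factor $1+\epsilon/3$ we obtain
\begin{equation}\label{nd}
\frac{n_d}n=R+R\epsilon\left(\frac16-\frac\pi4\right).
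\end{equation}

The fluctuation part $n_f=\frac12\ov{{\rm tr}\,\mathcal M^{-1}}$ is the derivative of the one-loop potential under $\mathcal M\to\mathcal M+\lambda$, taken at fixed background as $\lambda\to+0$. We write it as $n_f=\frac1{4\pi^2}[\frac16+\Delta\int_kZ(k)]$. The term containing $\delta\mathcal M_2$ contributes $G(1-G)(1-\mathcal L/4)$ to $Z$, where $\mathcal L=\ln(4/\sqrt\lambda)$.

In the other term we set $\sinh^2\chi_p=p^2+\lambda$. The integrand of Eq.~(\ref{Gamma1}) is then unchanged, and the limits become the roots of $z^2(u-u_+)(u-u_-)+4K\lambda=0$. Differentiation of the limits gives the contribution
\[
\frac k4\int\frac{\Sigma\,dz}{w^2\sqrt{(K-z^2)^2-4K\lambda z^2}},\qquad
\Sigma=\sum_\pm\left.\frac{V^2}{t^2}\right|_{u=u_\pm},
\]
where $z$ runs from zero to the first zero of the square root. At $\lambda=0$,
\[
\frac\Sigma{w^2(K-z^2)}=\frac{2G(1-G)}{K-z^2}+\frac{2G}{KNw^2}-\frac{2K}{N(N^2-4w^2)} .
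\]
With the square root restored, the first fraction gives $G(1-G)\mathcal L/4$, so the infrared logarithm cancels. In terms of the elementary functions $\alpha$ and $\ell$ of Eq.~(\ref{functions}),
\begin{equation}\label{Z}
Z=G(1-G)+\frac{G\alpha-K^2\ell}{2kN},\qquad 8\pi\int_kZ=\pi-3-\ln2 .
\end{equation}
The depletion of the pure gas is proportional to $\mu^{3/2}$, so by Eq.~(\ref{mu}) it acquires the factor $1+9R$. This gives
\begin{equation}\label{nf}
\frac{n_f}n=\frac\epsilon6+R\epsilon\left(\pi-\frac32-\ln2\right).
\end{equation}
This is the quantity studied by M\"uller and Gaul. In units of their disorder parameter, which equals $8\sqrt2\pi R$, the relative correction in Eq.~(\ref{nf}) is $0.160$, in agreement with their numerical coefficient \cite{MG}.

\section{Results}
Adding Eqs.~(\ref{one}), (\ref{two}) and (\ref{quant_s}), we arrive at the superfluid fraction
\begin{equation}\label{main_s}
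\boxed{\;\frac{n_s}n=1-\frac43R-\frac{8\pi}3(2+\ln3)\,\rho\ta^3+4\pi\rho\mathcal V_s+C_1\,\rho\ta^2a+C_2R^2\;}
\end{equation}
where
\begin{align*}
C_1&=\frac{16\pi}3+\frac{7\pi^2}{12}-\frac{178}9+\frac4{\sqrt3}\ln(2+\sqrt3)-\frac73\ln^2(2+\sqrt3)\approx1.729,\\
C_2&=\frac{128}3\ln2-8\ln3-20\approx0.785 .
\end{align*}
Equations (\ref{one}), (\ref{f2}), (\ref{nd}) and (\ref{nf}) give the condensate fraction
\begin{equation}\label{main_0}
\boxed{\;\frac{n_0}n=\frac{n_0^B}n-R-6\pi\rho\ta^3+4\pi\rho\mathcal V_0
-\left(6\pi-\frac{32}3-8\ln2\right)\rho\ta^2a+\frac12R^2\;}
\end{equation}
where $n_0^B$ is the condensate density of the pure gas at the same $n$. The volumes $\mathcal V_s$ and $\mathcal V_0$ are fixed by the two-body problem through Eq.~(\ref{volumes}). By the counting of Section~2, the omitted terms are of order $R\,(R+\kappa r_0)^2$, up to logarithms. These are perturbative expansions in the same sense as the Huang--Meng formulas; we do not claim a rigorous bound on the remainder.

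\paragraph{Point impurities.}
The model of Ref.~\cite{Pastukhov} corresponds to $\mathcal V_s=\mathcal V_0=0$. We confirm its coefficient $6\pi$ in the condensate fraction. In the superfluid fraction we find $\frac{8\pi}3(2+\ln3)\approx25.96$ in place of $4\pi(3-\frac23\ln\frac{16}3)\approx23.68$, although the terms with $\ln3$ agree. The six-dimensional integrand used in that work behaves at large momenta as $[2(\hat{\bf k}\cdot\hat{\bf q})^2-1]/(k^2q^2|{\bf k}+{\bf q}|^2)$. It is not absolutely integrable, so its value depends on the cutoff procedure. The matching of Section~3.2 needs no cutoff and removes this ambiguity.

\paragraph{Hard-sphere impurities.}
This is the model simulated in Ref.~\cite{DMC}. Excluding overlaps of the impurities changes $\Delta$ by a relative amount of order $\rho\ta^3$, which is beyond our accuracy. Here $r_e=\frac23\ta$ and $\mathcal V_p=\ta^3$, so $\mathcal V_s=\frac43\ta^3$ and $\mathcal V_0=\frac23\ta^3$. Then
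\begin{align}
\frac{n_s}n&=1-\frac43R-\frac{8\pi\ln3}3\rho\ta^3+1.729\,\rho\ta^2a+0.785R^2,\\
\frac{n_0}n&=\frac{n_0^B}n-R-\frac{10\pi}3\rho\ta^3-2.638\,\rho\ta^2a+\frac12R^2 .
\end{align}
The finite size lowers the coefficient of $\rho\ta^3$ in the normal fraction from $25.96$ to $9.20$.

\paragraph{White noise.}
For Gaussian disorder with $\ov{U({\bf r})U(0)}=\Delta\delta({\bf r})$, only the last two terms of the list (\ref{list}) are present:
\begin{equation}\label{white}
\frac{n_n}n=\frac43R\left[1-0.589R-1.463\sqrt{na^3}\right],\qquad
\frac{n_0^B-n_0}n=R\left[1-\frac R2+2.976\sqrt{na^3}\right].
\end{equation}
Quantum fluctuations shift the two depletions in opposite directions. The Huang--Meng ratio $4/3$ becomes $\frac43[1-0.089R-4.440\sqrt{na^3}]$. A local Lee--Huang--Yang term would give the relative correction $-\epsilon/2\approx-4.51\sqrt{na^3}$ to $n_n$, about three times the value in Eq.~(\ref{white}). The small coefficient is consistent with the finding of Ref.~\cite{DMC} that, for weak disorder, the Huang--Meng superfluid fraction remains accurate at high densities.

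\paragraph{Correlated potentials.}
Equation (\ref{gamma1}) holds for each Fourier component separately. It therefore applies to any weak potential with power spectrum $C({\bf k})$, such as a speckle pattern or a shallow lattice. At fixed $n$ and in units with $\kappa=1$, the normal fraction tensor is
\begin{equation}\label{general}
\frac{n_n^{ij}}n=4\int_k\hat k_i\hat k_j\,C({\bf k})
\left\{G^2+\epsilon\left[\frac{(2G-1)G^2}6+\frac{G^2}{2K}+\frac{F(k)}{8k}\right]\right\}.
\end{equation}
Both limits of this kernel are known independently, which tests Eq.~(\ref{F}). At small $k$ that equation gives $F=-4/k-28k/3+\ldots$, so the braces tend to $1-2\epsilon$. This is the hydrodynamic value $(\partial n/\partial\mu)^2/4n^2$ with the Lee--Huang--Yang compressibility. The zero-temperature term of Ref.~\cite{Muller26} vanishes in this limit, so it is only a part of the correction. At large $k$ one finds $F=4/(3k^3)+\ldots$, and the $k^{-4}$ tail of the square bracket cancels. This is required because all $n$ particles then respond as free ones.

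\paragraph{Induced mass.}
The part of $n_n$ linear in $\rho$ determines the mass dragged by one heavy impurity \cite{AP}. Equation (\ref{main_s}) extends the result of that work by one order:
\begin{equation}
\frac{m_{\rm ind}}m=\frac{2\sqrt\pi}3\,\ta^2\sqrt{\frac na}
+n\left[\frac{8\pi}3(2+\ln3)\ta^3-4\pi\mathcal V_p-2\pi\ta^2r_e-C_1\ta^2a\right].
\end{equation}

\section{Conclusions}
We have obtained in closed form all next-to-leading corrections to the Huang--Meng superfluid and condensate fractions. The energy at this order contains an ultraviolet logarithm \cite{Pastukhov,Christensen} and needs three-body input, but the two fractions are finite and depend only on two-body data. For the superfluid fraction these data are the two scattering lengths and the effective range and $p$-wave volume of the impurity. For short-ranged disorder, both scattering by pairs of impurities and quantum fluctuations make the gas more superfluid than the leading formula predicts. The hard-sphere expressions have no free parameters and can be compared directly with Monte Carlo calculations.

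\section*{Appendix: the one-loop integrals}
\paragraph{Integration over $u$.}
Let $d=N^2-4w^2$. Between the limits $u_\pm$,
\begin{gather*}
i_0=\int du=\frac{2(K-z^2)}{z^2},\qquad i_1=\int\frac{du}{t^2}=\frac12\ln\frac d{K^2},\\
i_2=\int\frac{u\,du}{t^2}=\ln\frac{w+1}{w-1}+\frac12\ln\frac{N-2w}{N+2w},\\
\int\frac{du}{t^4}=\frac{N(K-z^2)}{Kd}-\frac{i_1}2,\qquad \int\frac{u\,du}{t^4}=\frac{2w(K-z^2)}{Kd}.
\end{gather*}
Equation (\ref{Fdef}) becomes
\begin{multline*}
F=\int_0^k\frac{dz}{w^2}\bigg\{\left[\frac K2\left(\frac{G^2}{w^2}-\beta^2\right)+2G\beta+2G^3-4G^2\beta w^2\right]i_1
+\left(\frac{G^2}K+2G^3\right)i_0\\
+2G^2\left[\frac1w+(1-4G)w\right]i_2
+\frac{K-z^2}d\left[N\left(\frac{G^2}{w^2}+\beta^2\right)+4G\beta\right]\bigg\}.
\end{multline*}

\paragraph{Integration over $z$.}
With all integrals taken from $0$ to $k$, define
\begin{equation}\label{functions}
\begin{gathered}
\alpha=\int\frac{dz}{w^2}=\arctan k,\qquad
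\ell=\int\frac{dz}d=\frac{\arsinh(2/k)}{2k\sqrt{K+4}},\qquad \theta=\alpha+4\ell,\\
\Lambda_1=\int\frac{i_1\,dz}{w^2},\qquad \Lambda_2=\int\frac{i_2\,dz}w .
\end{gathered}
\end{equation}
Both $i_1$ and $i_2$ vanish at $z=k$. Differentiation under the integral sign therefore gives
\begin{equation}\label{dLambda}
\partial_K\Lambda_1=\frac\theta N-\frac\alpha K,\qquad \partial_K\Lambda_2=2\ell,\qquad \Lambda_1(0)=\Lambda_2(0)=0 .
\end{equation}
Partial fractions and integration by parts give
\begin{align*}
\int\frac{dz}{w^2d}&=\frac\theta{N^2},&
\int\frac{dz}{w^4d}&=\frac{\alpha+kG}{2N^2}+\frac{4\theta}{N^4},\\
\int\frac{i_0\,dz}{w^2}&=-2k-\frac{2\alpha}G,&
\int i_1\,dz&=K(K+4)\ell-k,\\
\int\frac{i_1\,dz}{w^4}&=\frac{\Lambda_1}2+2\ell-\frac{2\theta}{N^2},&
\int\frac{i_2\,dz}{w^3}&=2\alpha+2N\ell-\frac{2\theta}N ,
\end{align*}
where the integral of $i_0$ is a finite part. Collecting terms, we find
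\begin{equation}\label{F}
\begin{aligned}
F={}&\left(2-\tfrac12K-\tfrac74G-\tfrac94G^2+2G^3\right)\Lambda_1\\
&+\left(2G^2-8G^3\right)\Lambda_2\\
&+\left(1+2G-4G^2-\tfrac7N+\tfrac{10}{N^2}-\tfrac4{N^3}\right)\theta\\
&+\left(-K-2+G+35G^2-24G^3\right)\ell\\
&+\left(\tfrac52G-\tfrac1{2N}-\tfrac2K\right)\alpha\\
&+\left(\tfrac32G+\tfrac{13}2G^2-12G^3+\tfrac1{2N}-\tfrac2K\right)k .
\end{aligned}
\end{equation}
The same formulas turn Eq.~(\ref{Pi}) into
\begin{equation}
2k\Pi=G\Lambda_1+(1-4G)\Lambda_2-2\beta K(K+4)\ell-2\alpha+(2-6G)k .
\end{equation}

\paragraph{Integration over $k$.}
Let $\fp X$ be the constant term of $\pi^{-1}\int_0^{\bar K}X\,dK$ as $\bar K\to\infty$, with powers of $\bar K$ and $\ln\bar K$ discarded. This operation is linear and agrees with the ordinary integral whenever that converges. We also have $8\pi\int_kX/k=2\fp X$. The basic integrals are
\[
\fp{\tfrac k{K+s}}=-\sqrt s,\qquad \fp{\tfrac\alpha{K+s}}=-\ln(1+\sqrt s),\qquad
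\fp{\tfrac\ell{K+s}}=\frac{\arcosh(2/\sqrt s)}{2\sqrt{s(4-s)}} .
\]
The second follows by differentiating in $s$ and integrating by parts. For the third, put $k=2/\sinh\chi$, integrate by parts, and use $\int_0^\infty\arctan(c/\cosh\chi)\,d\chi=\frac\pi2\arsinh c$.

Derivatives in $s$ give the weights $G^j$ and $N^{-j}$. The weights $1$ and $K$ are the coefficients of $s^{-1}$ and $-s^{-2}$ at large $s$. Integrals of $\Lambda_1$ and $\Lambda_2$ reduce to these by parts, using Eq.~(\ref{dLambda}) and the expansion $\Lambda_1=\pi K^{-1}-4K^{-3/2}-\pi K^{-2}+\ldots$. The only exception is $M=\fp{G\Lambda_1}$. With $\xi=\varphi/\sqrt3$ and $\varsigma=\ln(1+\sqrt2)$, the values of $\fp{\text{row}\times\text{column}}$ are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
&K&1&G&G^2&G^3&1/N\\\hline
k&&&-1&\frac12&\frac18&-\sqrt2\\
\alpha&&\frac12&-\ln2&\frac14&&-\varsigma\\
\ell&-\frac\pi2&\frac\pi4&\frac\xi2&\frac{1+\xi}6&\frac18+\frac\xi6&\frac\varsigma4\\
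\Lambda_1&2\pi&1-\pi&M&2\xi-2\ln2&\frac7{12}-\frac23\xi&\\
\Lambda_2&&&&\xi&\frac{1+\xi}6&
\end{array}
\]
In addition, $\fp{k/K}=\fp{\alpha/K}=0$, $\fp{\theta/N^2}=\frac12$ and $\fp{\theta/N^3}=\frac18(2-\sqrt2+\varsigma)$.

The table gives $\fp{2k\Pi G^2}=(1-\pi)/2$ and $\fp{(G\alpha-K^2\ell)/N}=\pi-\ln2$, which were used in Eqs.~(\ref{nd}) and (\ref{Z}). The six lines of Eq.~(\ref{F}) contribute, in order,
\begin{gather*}
\tfrac{19}6-3\pi+\tfrac92\ln2-\tfrac{35}6\xi-\tfrac74M,\qquad -\tfrac43+\tfrac23\xi,\qquad
\tfrac56+\pi-2\ln2+\tfrac43\xi+\tfrac12(\sqrt2-\varsigma),\\
\tfrac{17}6+\tfrac73\xi,\qquad -\tfrac52\ln2+\tfrac12\varsigma,\qquad \tfrac14-\tfrac12\sqrt2 .
\end{gather*}
Their sum is $J=\frac{23}4-2\pi-\frac32\xi-\frac74M$.

\paragraph{The integral $M$.}
At fixed $u>w$, the variable $K+1$ runs between $uw-(u-w)$ and $uw+(u-w)$. Integrating over $K$ first and putting $1/w=\cos\vartheta$, we get
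\[
\pi M=\int_0^{\pi/2}T(\cos\vartheta)\,d\vartheta,\qquad T(c)=2\int_0^c\frac{\artanh(c-c')}{1-c'^2}\,dc' .
\]
The derivative of $T$ is the integral of a rational function:
\[
T'(c)=-\frac{2\ln(1-c)}{c(2-c)}-\frac{2\ln(1+c)}{c(2+c)} .
\]
Hence $T(c)=\Psi(1-c)+\Psi(1+c)$, where $\Psi(y)=2\int_1^y\frac{\ln y'}{1-y'^2}dy'$. Thus $\pi M=I(1)$ for
\[
I(b)=\int_0^\pi\Psi(y)\,d\vartheta,\qquad y=b(1+\cos\vartheta).
\]
For $0<b<\frac12$ put $\cosh\varphi_\pm=1/b\pm1$. Multiplying the Fourier series of $\ln y$ and $1/(1\pm y)$ gives
\[
\int_0^\pi\frac{\ln y}{1\pm y}\,d\vartheta
=\frac\pi{\sqrt{1\pm2b}}\ln\left[\frac b2\left(1\mp e^{-\varphi_\pm}\right)^2\right]
=-\frac{\pi\varphi_\pm}{\sqrt{1\pm2b}}=\frac\pi2\,b\,\partial_b\varphi_\pm^2 .
\]
Now $bI'(b)=\int_0^\pi\ln y\,[(1-y)^{-1}-(1+y)^{-1}]\,d\vartheta$ and $I(0)=\pi^3/4$, so
\[
I(b)=\frac{\pi^3}4+\frac\pi2\left(\varphi_-^2-\varphi_+^2\right).
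\]
Both sides are analytic for all $b>0$. At $b=1$ we have $\varphi_-^2=-\pi^2/4$ and $\varphi_+=\varphi$. Therefore $M=\pi^2/8-\varphi^2/2$, which completes the derivation of Eq.~(\ref{J}).

\begin{thebibliography}{99}
\bibitem{Huang} K.~Huang and H.-F.~Meng, Phys. Rev. Lett. \textbf{69}, 644 (1992).
\bibitem{GPS} S.~Giorgini, L.~Pitaevskii and S.~Stringari, Phys. Rev. B \textbf{49}, 12938 (1994).
\bibitem{DMC} G.~E.~Astrakharchik, J.~Boronat, J.~Casulleras and S.~Giorgini, Phys. Rev. A \textbf{66}, 023603 (2002).
\bibitem{AP} G.~E.~Astrakharchik and L.~P.~Pitaevskii, Phys. Rev. A \textbf{70}, 013608 (2004).
\bibitem{Lopatin} A.~V.~Lopatin and V.~M.~Vinokur, Phys. Rev. Lett. \textbf{88}, 235503 (2002).
\bibitem{Muller26} C.~A.~M\"uller, \emph{Finite-temperature superfluid depletion of disordered Bose gases}, arXiv:2602.21380.
\bibitem{Berger} V.~Berger, N.~Prokof'ev and B.~Svistunov, \emph{Low-temperature depletion of superfluid density in the absence of Galilean symmetry}, arXiv:2605.00274.
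\bibitem{Navez} P.~Navez, A.~Pelster and R.~Graham, Appl. Phys. B \textbf{86}, 395 (2007).
\bibitem{Yukalov} V.~I.~Yukalov and R.~Graham, Phys. Rev. A \textbf{75}, 023619 (2007).
\bibitem{Geier} K.~T.~Geier, J.~Maki, A.~Biella, F.~Dalfovo, S.~Giorgini and S.~Stringari, \emph{Superfluidity and sound propagation in disordered Bose gases}, arXiv:2407.17558.
\bibitem{Perez} D.~P\'erez-Cruz, G.~E.~Astrakharchik and P.~Massignan, \emph{Superfluid response of bosonic fluids in composite optical potentials: angular dependence and Leggett's bounds}, arXiv:2603.29603.
\bibitem{YG} N.~Yegovtsev and V.~Gurarie, \emph{Effective mass and interaction energy of heavy Bose polarons at unitarity}, arXiv:2305.14638.
\bibitem{Pastukhov} V.~Pastukhov, \emph{Dilute Bose gas in classical environment at low temperatures}, arXiv preprint (February 2018).
\bibitem{Christensen} R.~S.~Christensen, J.~Levinsen and G.~M.~Bruun, Phys. Rev. Lett. \textbf{115}, 160401 (2015).
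\bibitem{MG} C.~A.~M\"uller and C.~Gaul, New J. Phys. \textbf{14}, 075025 (2012).
\bibitem{GM} C.~Gaul and C.~A.~M\"uller, \emph{A grand-canonical approach to the disordered Bose gas}, arXiv:1402.4012.
\bibitem{Boudjemaa} A.~Boudjem\^aa, \emph{Effects of the Lee-Huang-Yang quantum corrections on a disordered dipolar Bose gas}, arXiv:1707.07477.
\bibitem{Andersen} J.~O.~Andersen, Rev. Mod. Phys. \textbf{76}, 599 (2004).
\bibitem{Bethe} H.~A.~Bethe, Phys. Rev. \textbf{76}, 38 (1949).
\bibitem{Leggett} A.~J.~Leggett, Phys. Rev. Lett. \textbf{25}, 1543 (1970); M.~K\"onenberg, T.~Moser, R.~Seiringer and J.~Yngvason, arXiv:1407.3568.
\bibitem{LHY} T.~D.~Lee, K.~Huang and C.~N.~Yang, Phys. Rev. \textbf{106}, 1135 (1957).
\end{thebibliography}

\end{document}
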